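\documentclass[a4paper,numberwithinsect]{lipics-v2021}
\usepackage{booktabs}
\nolinenumbers
\hideLIPIcs
\newcommand{\dl}{\mathsf{L}}
\newcommand{\dr}{\mathsf{R}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dom}{dom}

\title{Dynamic Membership for Regular Tree Languages Has No Effective Classification}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[100]{Theory of computation $\rightarrow$ Formal languages and automata theory}
\keywords{regular tree language, membership, updates, cell probe model, undecidability}

\begin{document}
\maketitle

\begin{abstract}
We study the \emph{dynamic membership problem} for regular tree languages, where a tree with $n$ nodes undergoes relabelings and we must keep track of whether it belongs to a fixed language. For regular languages of words, a decidable algebraic condition separates the languages that can be maintained in $O(\log\log n)$ per update from those that require $\Theta(\log n/\log\log n)$.

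We show that there is no such classification for trees: it is undecidable whether a given regular tree language can be maintained in $O(\log\log n)$. From a reversible Turing machine, we compute a language that can be maintained in worst-case time $O(\log\log n)$ if the machine halts from every configuration, and that otherwise requires $\Omega(\log^{1/8} n)$ amortized time per operation, already in the cell probe model. Both bounds are unconditional. It follows that no recursively enumerable list of checkable equations or forbidden patterns describes the tractable tree languages.
\end{abstract}

\section{Introduction}

This paper asks which regular properties of a tree can be maintained quickly while its labels are being edited. We fix a regular tree language $L$, for instance the trees in which some node labeled $a$ has an ancestor labeled $b$. We receive a tree with $n$ nodes and preprocess it. Nodes are then relabeled one at a time, and we must always be able to tell whether the current tree is in $L$. This is the \emph{dynamic membership problem} for $L$. It models the incremental validation of XML documents~\cite{BPV}, and it amounts to maintaining the truth value of a fixed sentence of monadic second-order logic (MSO) on a tree.

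\subparagraph*{Dynamic membership for words.}
Skovbjerg Frandsen, Miltersen, and Skyum~\cite{FMS} showed how to maintain a product in a finite monoid in $O(\log n/\log\log n)$, and in $O(\log\log n)$ if the monoid is aperiodic. Amarilli, Jachiet, and Paperman~\cite{AJP} then classified all regular languages of words. They used an equation to define a decidable class $\mathbf{QSG}$, whose languages can be maintained in $O(\log\log n)$, and showed that all other languages require $\Theta(\log n/\log\log n)$. They also found a decidable subclass with constant update time, which is maximal under a conjecture on priority queues. In this classification, hardness always has a finite witness: a failure of the equation gives a reduction from modular prefix sums~\cite{FS}. Similar classifications have since been pursued for infix enumeration~\cite{ADS} and in dynamic descriptive complexity~\cite{BTVZ}.

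\subparagraph*{Dynamic membership for trees.}
Amarilli, Barloy, Jachiet, and Paperman~\cite{ABJP} began to extend these results to trees. They showed that every regular tree language can be maintained in $O(\log n/\log\log n)$. They also gave a decidable class of constant-time languages, which is conditionally maximal among the languages with a neutral letter. As they observe, trees have a second source of hardness, the marked ancestor problem~\cite{AHR}, which applies to our example above. What is missing is the counterpart of $\mathbf{QSG}$, that is, a description of the tree languages that can be maintained in $O(\log\log n)$. One would expect a few more equations to suffice, ruling out prefix sums and marked ancestors.

\subparagraph*{Our contributions.}
We show that no effective description exists. The cause is a third source of hardness, which is only visible over long sequences of updates.

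First, in Section~\ref{sec:lang}, we define a language $L_M$ for every reversible Turing machine $M$. Its trees are built from nested gadgets. A leaf update that keeps the tree valid changes the state of every gadget above the leaf, and thereby changes the leaves at which the next such update can occur. The machine $M$ controls how far this drift can go before a gadget has to be reset by an update of its own.

Second, in Section~\ref{sec:upper}, we consider \emph{mortal} machines, which halt from every configuration. The drift is then bounded, so a part of the tree of any size can be summarized by a table of constant size. We combine these tables by repeatedly halving the depth, in the manner of van Emde Boas trees~\cite{vEB}.

Third, in Section~\ref{sec:lower}, we consider immortal machines. One random bit per update can then drive random walks in many gadgets at once, and we show that a data structure has to follow these walks separately. We prove this directly in the cell probe model. Our argument combines known tools: information transfer and verification queries~\cite{PD}, Bloom filters of probed cells~\cite{Pat07,PT}, and cell sampling~\cite{PTW,Lar}; see~\cite{WY} for a related amortized analysis. We obtain:

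\begin{theorem}\label{thm:main}
Given a reversible Turing machine $M$, we can compute an automaton for a regular tree language $L_M$ on a five-letter alphabet such that:
\begin{itemize}
\item If $M$ is mortal, then dynamic membership for $L_M$ is in $O(\log\log n)$ in the worst case, on the unit-cost RAM with logarithmic word length, after linear preprocessing.
\item If $M$ is not mortal, then dynamic membership for $L_M$ is in $\Omega(\log^{1/8} n)$, even for amortized complexity in the cell probe model, with unlimited preprocessing.
\end{itemize}
\end{theorem}

Mortality of reversible machines is recursively enumerable and undecidable~\cite{KO}, so its complement is not recursively enumerable. Hence:

\begin{corollary}\label{cor:main}
Let $f$ be any function in $\Omega(\log\log n)$ and in $o(\log^{1/8} n)$. It is undecidable whether the language of a given tree automaton has dynamic membership in $O(f(n))$. Further, the automata for which this fails do not form a recursively enumerable set. This holds for worst-case and for amortized complexity, in the RAM model and in the cell probe model.
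\end{corollary}

We discuss consequences and remaining questions in Section~\ref{sec:ext}.

\section{Preliminaries and Problem Statement}

\subparagraph*{Computation model.}
Our upper bound is deterministic and uses the unit-cost RAM with cells of $\Theta(\log n)$ bits. Our lower bound uses the \emph{cell probe model}: cells and addresses have $O(\log n)$ bits, computation is free, and we count the \emph{probes}, i.e., the reads and writes to memory. All logarithms are in base~2.

\subparagraph*{Problem statement.}
As in~\cite{ABJP}, trees are finite, rooted, ordered, and unranked, with labels from a finite alphabet. A tree language is \emph{regular} if a finite tree automaton recognizes it. Equivalently, it is definable in MSO, and the translation to automata is effective~\cite{TW}.

In the dynamic membership problem for a fixed language $L$, we preprocess a tree and then handle two kinds of operations. An \emph{update} gives a node and a new label for it. A \emph{query} asks whether the current tree is in $L$. The shape of the tree never changes. Complexity is measured per operation, over trees with at most $n$ nodes. An amortized lower bound is one that holds on average over arbitrarily long sequences of operations.

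\subparagraph*{Known data structures.}
We use the following structures, which all have linear preprocessing and worst-case guarantees. A subset of $\{1,\dots,n\}$ can be maintained in $O(1)$ as an unsorted doubly-linked list. It can be maintained with access to its minimum in $O(\log\log n)$ by a van Emde Boas tree (see~\cite[Section~3]{AJP}). In a static tree, the ancestor of a node at a given depth can be found in $O(1)$~\cite{BF}. Last, call a finite monoid \emph{aperiodic} if all its subgroups are trivial. We have:

\begin{theorem}[\cite{FMS}; see also {\cite[Theorem~3.2]{AJP}}]\label{thm:fms}
For a fixed aperiodic monoid, the product of a sequence of $n$ elements can be maintained in $O(\log\log n)$ per substitution.
\end{theorem}

\subparagraph*{Reversible machines.}
A \emph{machine} $M$ has disjoint finite sets $Q$ of states and $\Delta$ of symbols. A \emph{configuration} consists of a bi-infinite tape, a head position, and a state. Depending on its state and on the scanned symbol, $M$ halts or performs one of two kinds of steps. It may replace the scanned symbol by a different one and change nothing else. Or it may change the pair (head position, state), moving the head by at most one, and leave the tape as it is. We call $M$ \emph{reversible} if every configuration has at most one predecessor, and \emph{mortal} if it halts from every configuration. Strengthening a theorem of Hooper~\cite{Hoo}, Kari and Ollinger showed:

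\begin{theorem}[\cite{KO}]
It is undecidable whether a given reversible machine is mortal.
\end{theorem}

Their machines also have instructions that, in state $q$, replace $a$ by $a'$ and enter state $q'$. We simulate each of these with a fresh state $r$. On reading $a$ we go from $q$ to $r$; in $r$ we replace $a$ by $a'$ if they differ; on reading $a'$ we go from $r$ to $q'$. This preserves reversibility and mortality. By compactness, the computations of a mortal machine have bounded length. In particular, mortality is recursively enumerable.

We will run $M$ on finite tapes $\{1,\dots,m\}$, halting when the head would leave the tape. A \emph{token} is an element of $\{1,\dots,m\}\times(Q\cup\Delta)$. Its \emph{kind} is ``head'' if it contains a state, and ``symbol at position $i$'' if it is in $\{i\}\times\Delta$. A configuration is then a set containing exactly one token of each of the $m+1$ kinds. A step replaces one token by another token of the same kind.

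\section{Tree Languages from Reversible Machines}\label{sec:lang}

We fix a reversible machine $M$. In this section, we define the gadgets that make up $L_M$ and establish the structural property used by both of our bounds.

\subparagraph*{Rigid functions.}
Our gadgets compute values in $\Gamma=\{0,1_\dl,1_\dr,2,3\}$, which we see as the phases of a clock. The \emph{advances} are the changes
\[
0\to 1_d,\qquad 1_d\to 2,\qquad 2\to 3,\qquad 3\to 0\qquad\text{for } d\in\{\dl,\dr\},
\]
and the \emph{retreats} are the reverse changes. The advance $0\to1_d$ is an \emph{opening} with \emph{direction}~$d$. A \emph{cycle} is a sequence of four advances from $0$ to $0$. The \emph{blocks} are the sets
\[
\{0,1_\dl,1_\dr\},\quad \{1_\dl,2\},\quad \{1_\dr,2\},\quad \{2,3\},\quad \{3,0\}.
\]
Two distinct blocks share at most one element. No element can both advance and retreat within the same block.

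Consider a partial function $f\colon\Gamma^I\to\Gamma$. We write $\bot$ for ``undefined'', and we let $f(x)=\bot$ whenever some entry of $x$ is $\bot$. A vector $x$ is \emph{valid} if $f(x)\neq\bot$. A \emph{move} is a change of one entry that leads from a valid vector to a valid vector. The \emph{line} of $x$ at entry $i$ is the partial map on $\Gamma$ obtained from $f$ by fixing all other entries as in $x$. It is \emph{nontrivial} if its domain has at least two elements.

\begin{definition}
The function $f$ is \emph{rigid} if the following holds for every valid vector $x$:
\begin{description}
\item[(R1)] Every nontrivial line of $x$ is a bijection from a block to a block that maps advances to advances. If its domain is $\{0,1_\dl,1_\dr\}$, then it is the identity.
\item[(R2)] There is at most one entry that can advance by a move from $x$, and at most one entry that can retreat by a move from $x$.
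\end{description}
\end{definition}

Thus, a move always changes the value of a rigid function. It is an advance, a retreat, or an opening with direction $d$ for the entry iff it is one for the value. Further, \emph{distinct nontrivial lines of $x$ have distinct images}. Indeed, by (R2), the value $f(x)$ advances within one image and retreats within the other.

\begin{lemma}\label{lem:comp}
If $f$ and $g$ are rigid, then so is the function obtained by feeding the value of $g$, on fresh entries, into one entry of $f$.
\end{lemma}

\begin{proof}
A line at an entry of $g$ is the composition of a line of $g$ with a line of $f$. It is nontrivial only if the image of the former and the domain of the latter share two elements. They are then the same block, which gives (R1). An advance of the composite is an advance of $f$, which determines the entry of $f$. If this entry is fed by $g$, then we also have an advance of $g$, which determines the entry of $g$. The same holds for retreats, which gives (R2).
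\end{proof}

\subparagraph*{Walkers.}
A \emph{walker} is a binary tree whose nodes, called \emph{sites}, have zero or two children. It computes a partial function with one entry per site. A vector is valid iff its entries other than~$3$ lie on a downward path and spell one of the patterns of Table~\ref{tab:walker}, which also gives the value. One cycle moves the pattern $(2,0)$ one level down, in the direction of the opening.

\begin{table}[ht]
\caption{Valid vectors of a walker. In the last two rows, the third site is the child of the second site in direction $d$. A listed move is available iff the site that it changes exists.}\label{tab:walker}
\begin{tabular}{llll}
\toprule
Pattern & Value & Advance & Retreat\\
\midrule
$(2,0)$ & $0$ & second site to $1_\dl$ or $1_\dr$ & parent of first site to $2$\\
$(2,1_d)$ & $1_d$ & $d$-child of second site to $0$ & second site to $0$\\
$(2,1_d,0)$ & $2$ & second site to $2$ & third site to $3$\\
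$(2,2,0)$ & $3$ & first site to $3$ & second site to $1_d$\\
\bottomrule
\end{tabular}
\end{table}

\begin{lemma}\label{lem:walker}
Walkers are rigid.
\end{lemma}

\begin{proof}
A move that keeps the same path either changes the second site among $(2,0)$, $(2,1_\dl)$, $(2,1_\dr)$, or goes between $(2,1_d,0)$ and $(2,2,0)$. It cannot go between $(2,1_\dl,0)$ and $(2,1_\dr,0)$, because the third site determines $d$. Any other move removes or adds an endpoint of a path of three sites. It must then go between $(2,1_d,0)$ and $(2,1_d)$, or between $(2,2,0)$ and $(2,0)$. So the nontrivial lines are the identity on $\{0,1_\dl,1_\dr\}$ and the maps $(1_d,2)\mapsto(2,3)$, $(3,0)\mapsto(1_d,2)$, and $(2,3)\mapsto(3,0)$. This gives (R1), and Table~\ref{tab:walker} gives (R2).
\end{proof}

\subparagraph*{Gates and units.}
A \emph{gate} has a tape length $m$, one entry per token, and a \emph{mode}, which is forward or backward. We write $\kappa\Rightarrow\kappa'$ if the configuration $\kappa'$ is the successor of $\kappa$ (in forward mode) or its predecessor (in backward mode). As $M$ is reversible, $\Rightarrow$ is a partial injection in both modes. Let $x_\kappa$ be the vector that has $0$ on the tokens of $\kappa$ and $3$ elsewhere. The valid vectors are the vectors $x_\kappa$, which have value $0$, and the following ones, for each step $\kappa\Rightarrow\kappa'$ that replaces a token $u$ by a token $v$:
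\begin{itemize}
\item $x_\kappa$ with entry $u$ set to $1_d$, which has value $1_d$;
\item $x_\kappa$ with entry $u$ set to $2$, which has value $2$;
\item $x_\kappa$ with entry $u$ set to $2$ and entry $v$ set to $0$, which has value $3$.
\end{itemize}
Advancing $u$ once more yields $x_{\kappa'}$, so one cycle of the gate performs one step. A \emph{unit} is a gate in which every entry is fed by its own walker.

\begin{lemma}\label{lem:unit}
Units are rigid.
\end{lemma}

\begin{proof}
We list the moves of a gate. The \emph{support} of a vector is the set of its entries other than~$3$. A vector of value $3$ has a support of size $m+2$, with one $2$ and otherwise $0$'s, so there is no move between two such vectors. Any other valid vector has a configuration $\kappa$ as its support. Two such vectors are related by a move only if they have the same support, and they then differ at the token $u$ removed by the step out of $\kappa$. The remaining moves reset to $3$ one entry of a vector of value $3$, or do the reverse. This entry is $u$ or $v$, as the remaining support must have one token of each kind.

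The nontrivial lines are therefore the identity on $\{0,1_\dl,1_\dr,2\}$ at $u$, the map $(3,0)\mapsto(2,3)$ at $v$, and the map $(2,3)\mapsto(3,0)$ at $u$. As $\Rightarrow$ is a partial injection, the gate satisfies (R2). It satisfies (R1) except for the first line. But every block is either contained in $\{0,1_\dl,1_\dr,2\}$ or meets it in one element. So composing this line with a line of a walker gives a line as in (R1), or a trivial line. We conclude from Lemma~\ref{lem:walker} as in the proof of Lemma~\ref{lem:comp}.
\end{proof}

\subparagraph*{The language.}
We encode nested units as trees on the alphabet $\Gamma$. The role of each node depends only on the shape of the tree:
\begin{itemize}
\item The root has one child, which is a gate.
\item A gate has $m\cdot|Q\cup\Delta|$ children for some $m\geq1$. They are the topmost sites of its walkers, listed by tape position and then in a fixed order of $Q\cup\Delta$. The mode of the gate is forward if its label is $0$, and backward otherwise.
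\item A site has one or three children. The first is its \emph{content}, which is a leaf or a gate. The others, if any, are its children in the walker. The label of a site is ignored.
\end{itemize}
The value of a leaf is its label, and the entry of a site is the value of its content. The language $L_M$ consists of the trees of this shape in which the value of the topmost gate is defined and equals the label of the root.

An MSO sentence can guess the values of all gates and walkers and check them. For a gate, it suffices to count the tokens of each kind up to a threshold and to inspect the tape positions next to the head. Thus, $L_M$ is regular, and we can compute an automaton for it from~$M$.

\section{Dynamic Membership for Mortal Machines}\label{sec:upper}

We now show the first part of Theorem~\ref{thm:main}:

\begin{theorem}\label{thm:upper}
If $M$ is mortal, then dynamic membership for $L_M$ is in $O(\log\log n)$ in the worst case, after linear preprocessing.
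\end{theorem}

If the shape of the input is not as above, we always answer no. Otherwise, the input is a tree of units. Any connected set of units computes a function of its \emph{inputs}, which are the leaves and outside gates contained in its sites. This function is rigid by Lemmas~\ref{lem:comp} and~\ref{lem:unit}. A \emph{component} of the function is a maximal set of valid vectors connected by moves. We only use mortality for the following result:

\begin{lemma}\label{lem:bounded}
There is a constant $C$, depending only on $M$, such that all components of all connected sets of units have at most $C$ vectors.
\end{lemma}

\begin{proof}
Every advance is an advance of the topmost gate, and every cycle of this gate performs a step of $M$ or of its inverse. So there is a bound $B$ on the number of consecutive advances, and hence of consecutive retreats. A valid vector has at most one retreat. Retreating as long as possible thus leads to a well-defined \emph{bottom} vector in at most $B$ moves.

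Two vectors related by a move have the same bottom. This is clear for advances and retreats. A move between $1_\dl$ and $1_\dr$ lies on a line with domain $\{0,1_\dl,1_\dr\}$, so its two ends retreat to the same vector. As every vector has at most two advances, we can take $C=2^{B+1}$.
\end{proof}

We prove Theorem~\ref{thm:upper} by handling first single units, then paths of units, and then the whole tree. We say that we \emph{maintain} a set of units in time $t$ if, after linear preprocessing, we can do the following in time $t$: change an entry to any element of $\Gamma\cup\{\bot\}$; change the mode of a gate; return the value; and list all moves from the current vector if it is valid. We will often make \emph{trial} changes, which we immediately undo.

\subparagraph*{Units.}
This case only needs unsorted lists:

\begin{lemma}\label{lem:maintunit}
A unit can be maintained in $O(1)$.
\end{lemma}

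\begin{proof}
For each walker, we list the sites whose entry is not $3$. The value is $\bot$ if there are more than three, and otherwise we compute it directly. For the gate, we keep three lists: the tokens whose entry is neither $0$ nor $3$; the head tokens in the support; and the positions that do not have exactly one symbol token in the support. If some list has more than two elements, the value is $\bot$. Otherwise, it is determined by the listed elements and by the tokens at the positions next to the head. A move can only concern the walker of such a token, at a site on or next to its pattern. We test these $O(1)$ candidates by trial changes.
\end{proof}

\subparagraph*{Strands.}
We use the heavy path decomposition~\cite{ST} of the tree of units. In each unit that has child units, we call \emph{heavy} one child with the most descendants. A \emph{strand} is a maximal path that follows heavy children.

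\begin{lemma}\label{lem:strand}
A strand can be maintained in $O(\log\log n)$.
\end{lemma}

\begin{proof}
Let $U_1,\dots,U_r$ be its units, from top to bottom. For $i<r$, let $g_i$ be the line of $U_i$ at its heavy child. Let $g_r$ be the constant map to the value of $U_r$, or the empty map if this value is $\bot$. The value of the strand is read off $g_1\circ\dots\circ g_r$. An update changes only one $g_i$, which we recompute with five trials using Lemma~\ref{lem:maintunit}.

Each $g_i$ has an image of size at most one or is a bijection as in (R1). Such maps are closed under composition. If one of them permutes its image, then it fixes this image pointwise. So they generate an aperiodic monoid, and we maintain the value by Theorem~\ref{thm:fms}.

It remains to list the moves. Call $i\geq2$ a \emph{break} if $\im g_i\neq\dom g_{i-1}$. We store the breaks in a van Emde Boas tree, and we claim that \emph{a move at an input of $U_i$ requires $i$ to be $1$ or the least break}.

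Indeed, such a move changes the values of $U_i,\dots,U_1$. For $2\leq j<i$, the old and new values of $U_j$ lie in both $\im g_j$ and $\dom g_{j-1}$. These sets are thus the same block, and $j$ is not a break. Likewise, if $i\geq2$, then $\dom g_{i-1}$ is the image of the line of $U_i$ at the changed input. This block differs from $\im g_i$, because distinct nontrivial lines have distinct images. So $i$ is a break, which proves the claim.

For each of the two possible units, and each of the five values of its heavy child, we list the moves of the unit. This gives $O(1)$ candidates, which we test by trial changes.
\end{proof}

\subparagraph*{Pieces.}
The strands form a tree of depth at most $\log n$. The edge from a strand at depth $k\geq1$ to its parent has \emph{rank} $j$ if $2^j$ is the largest power of two that divides $k$. A \emph{$j$-piece} is a connected component of the edges of rank less than $j$. The $0$-pieces are the strands, and the whole tree is a $j$-piece for some $j=O(\log\log n)$.

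A $(j+1)$-piece consists of an \emph{upper} $j$-piece and of \emph{lower} $j$-pieces, which are exactly the non-leaf inputs of the upper one. We call these its \emph{parts}, and we identify a piece having only one part with that part. The pieces then form a hierarchy of size $O(n)$ and height $O(\log\log n)$. We can build it in linear time, since the edge above a strand at depth $k$, if it has rank $j$, attaches to the piece whose top strand is the ancestor at depth $k-2^j$. With level ancestors in the hierarchy, we can find in $O(1)$ which part of a piece contains a given strand.

A change of one entry of a piece is \emph{easy} if it is a move, if it replaces an entry of a valid vector by $\bot$, or if it is the reverse of such a replacement. A vector is \emph{live} if it is valid, or if it has exactly one entry $\bot$ and some way of filling this entry makes it valid. All such fillings lie on one line, so a live vector determines one component, which easy changes preserve.

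The \emph{table} of a live vector describes this component. It lists the entries on which the members of the component do not all agree. For each member, it gives these entries and the value of the piece. By Lemma~\ref{lem:bounded}, it has constant size.

\subparagraph*{The data structure.}
Each piece has a \emph{base vector} and a \emph{current vector}, which are represented implicitly. The current vector is obtained from the base vector by easy changes, which we have not yet passed on to the parts. Formally, we keep the following invariants:
\begin{itemize}
\item The current vector of the whole tree consists of the labels of the leaves.
\item The base vector of a strand is the vector held by its structure from Lemma~\ref{lem:strand}.
\item The base vector of any other piece agrees with the current vectors of its parts. The entry of the upper part at a lower part is the value of that lower part on its current vector.
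\end{itemize}
If the base vector is not live, then the two vectors coincide and the value is $\bot$. Otherwise, we store the table. We represent each of the two vectors by a member of the table, together with the position of the entry $\bot$, if any, and the value that this entry hides. Given the old and new values of an entry, we can then test in $O(1)$ whether the change is easy, and if so apply it to the current vector.

We need two procedures. To \emph{flush} a piece is to make its base vector equal to its current vector. These two vectors are $O(1)$ easy changes apart. For a strand, we apply the changes by Lemma~\ref{lem:strand}. For another piece, each of them is an easy change of the part that has this input and, if that part is a lower one, of the upper part too. We apply them to the current vectors of these parts in $O(1)$, without recursion.

To \emph{rebuild} a flushed piece is to decide whether its vector is live and, if so, to compute its table. For a strand, we keep a list of its entries equal to $\bot$. If there is exactly one, we try its five fillings. We then explore the component by trial changes. This takes $O(\log\log n)$.

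For another piece, we only need the tables of its parts. Its vector is valid iff that of the upper part is. It is live but not valid iff the upper part is live with its entry $\bot$ at a lower part, this lower part is live, and some valid filling of the lower part has a value that makes the upper part valid. Further, a move of the piece is a move of the upper part, either at a leaf or induced by a move of a lower part. Only the $O(1)$ lower parts listed in the table of the upper part can be involved. So we explore the component in $O(1)$.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
For the preprocessing, we compute all values and rebuild all pieces bottom-up. This takes linear time, as a strand of $r$ units costs $O(\log\log r)$ here, in addition to its own preprocessing. A query compares the value of the whole tree with the label of the root. Relabeling the root or a site needs no further work.

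Any other update changes an entry or a mode. We process it by the following recursive procedure, called on the whole tree. If the change is easy for the piece, we apply it and return. Otherwise, we flush the piece. If the piece is a strand, we apply the change by Lemma~\ref{lem:strand}. If it is not, we recurse on the part concerned; and if this is a lower part whose value changes, we then recurse on the upper part to change the corresponding entry. Finally, we rebuild the piece. This preserves the invariants.

We bound the number of calls that are not easy. A piece is only called after all pieces that contain it have been flushed, so its current vector holds the true values of its inputs before the update. Follow the changes of true values along the path from the updated node to the root. They are of three types: from a defined value to another, from a defined value to $\bot$, and from $\bot$ to a defined value. As $\bot$ is absorbing, a change of the second or third type can only cause a change of the same type, or no change. So the type switches at most once along the path, and the propagation stops at most once.

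If the changed entry of a piece and its value undergo changes of the same type, then the call is easy by definition. Hence, for each $j$, at most three calls on $j$-pieces are not easy: one where the type switches, one where the propagation stops, and one that contains the relabeled gate, if any. There are thus $O(\log\log n)$ calls. At most three of them cost $O(\log\log n)$, and the others cost $O(1)$.
\end{proof}

\section{Dynamic Membership for Immortal Machines}\label{sec:lower}

We turn to the second part of Theorem~\ref{thm:main}, which follows from this slightly stronger bound:

\begin{theorem}\label{thm:lower}
If $M$ is not mortal, then any cell probe data structure for dynamic membership to $L_M$ has amortized complexity $\Omega\big((\log n)^{1/7}/(\log\log n)^2\big)$.
\end{theorem}

We prove this in the rest of the section. We define a random sequence of operations, we show that the data structure must transfer much information across each time scale, and we sum over the scales. Let $h$ be a large integer, and let $b=h^6$ and $\ell=\lceil5\log h\rceil$. All asymptotic notation refers to $h\to\infty$.

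\subparagraph*{The hard tree.}
As $M$ is not mortal, it has a computation $\kappa_0,\dots,\kappa_h$ on a tape of length $2h+1$. Our tree has $h$ \emph{levels} of units. Every gate has tape length $2h+1$. Every walker is a complete binary tree whose sites have \emph{depths} $0,\dots,b+h$. On levels $1,\dots,h-1$, the sites of depths $b+1,\dots,b+h-2$ contain gates of the next level. All other sites contain leaves. Thus, $\log n=\Theta(h^7)$, and it suffices to show a bound of $\Omega(h/\log^2h)$.

Gates and walkers follow these schedules:
\begin{itemize}
\item A gate shuttles between $\kappa_0$ and $\kappa_h$. After every $h$ of its cycles, we relabel it to change its mode. Its behavior thus has a \emph{period} of $2h$ cycles.
\item A walker performs \emph{runs} of $h$ cycles. A run starts with the pattern $(2,0)$ at depths $b-1$ and $b$, and we call the site of depth $b$ its \emph{origin}. The run ends with this pattern at depths $b+h-1$ and $b+h$. We then \emph{restart} the walker by moving the pattern to a new origin. This takes four updates, because the four sites involved contain leaves. Each walker draws its origins from its own sequence of independent uniform choices.
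\end{itemize}
Mode changes and restarts are called \emph{maintenance}. They leave the value of the gate or walker at~$0$, and we perform them as soon as they are due.

By induction on the height, a gate or walker whose subtree is on schedule can perform any advance from its current value, by the update of a single leaf. The same induction provides an initial labeling. Indeed, once the subtrees below can be given any value, we can label a gate or walker so that it is on schedule with value $0$, and then advance it to any other value.

\subparagraph*{The operations.}
A \emph{round} is a cycle of the topmost gate, whose opening has a uniformly random direction. We perform each advance $\gamma\to\gamma'$ of the round by five operations:
\begin{equation}\label{eq:cert}
\text{label the root }\gamma;\quad\text{query};\quad\text{update the leaf};\quad\text{label the root }\gamma';\quad\text{query}.
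\end{equation}
Both queries return yes. We then perform the maintenance that has become due.

We perform $R$ rounds, where $R$ is any sufficiently large number compared to $n$. An advance passes through at most one gate and one walker per level, and each of these needs maintenance once in $4h$ of its own advances. So there are $O(R)$ operations in total. Let $t$ be the expected number of probes per round. We must show that $t=\Omega(h/\log^2h)$, so we may assume that $t\leq h$. In the analysis, we imagine that the rounds go on forever.

By rigidity, the opening of a round opens all gates, walkers, and site entries through which it passes, with the same direction, and no other advance opens anything. By (R2), its path is determined \emph{before} its direction is drawn. We will use the following standard fact. Suppose that fair bits are handed out to recipients, the recipient of each bit being chosen before the bit is drawn, and every recipient being eventually served. Then the bits received are independent and fair. In particular, the successive runs of a walker are independent, and each opens a given site of depth $k\in\{b,\dots,b+h-1\}$ with probability $2^{-k}$.

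\subparagraph*{Rates.}
The \emph{rate} $\rho$ of a gate, walker, or site is its long-run number of openings per round. The topmost gate has rate $1$. A walker that is opened $j$ times per period of its gate has $j/(2h)$ times the rate of the gate. A site of depth $k\in\{b,\dots,b+h-1\}$ has $2^{-k}/h$ times the rate of its walker. A gate has the rate of the site that contains it. The walkers with $j=0$ never advance, and we ignore them and their subtrees.

\begin{lemma}\label{lem:conc}
Condition on the execution up to the end of any round. If a site $c$ has $\rho(c)T\geq h$, then it is opened at least $\rho(c)T/2$ times in the next $T$ rounds with probability $1-o(1)$.
\end{lemma}

\begin{proof}
We follow the path from the topmost gate down to $c$. If a gate is opened at least $x$ times, then a walker with $j$ openings per period is opened at least $jx/(2h)-2h$ times. If a walker is opened at least $x$ times, then these openings include all those of its first $\lfloor x/h\rfloor-2$ new runs. The number of these runs that open a given site has a binomial distribution.

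All gates and walkers on the path have rate at least $2^b\rho(c)$. By Chebyshev's inequality, each of the fewer than $2h$ steps before the last therefore retains a fraction $1-h^{-2}$ of its expected count, except with probability $h^{-2}$. In the last step, the binomial variable has mean $(1-o(1))\rho(c)T$. So it is below $\rho(c)T/2$ with probability $O(1/h)$.
\end{proof}

\subparagraph*{Scales.}
A \emph{source} is a site on one of the levels $1,\dots,h-1$ whose depth is between $b+1$ and $b+h-2-\ell$. Its \emph{targets} are its $2^\ell$ descendants at distance $\ell$ in the same walker. They all contain gates. A source has \emph{scale} $s$ if its rate is in $(2^{-s-1},2^{-s}]$. Let $\mu_s$ be the total rate of the sources of scale $s$. We call $s$ \emph{heavy} if $\mu_s\geq1/(100h^2)$.

\begin{lemma}\label{lem:heavy}
The sum of $\mu_s$ over the heavy scales is at least $h/40$.
\end{lemma}

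\begin{proof}
The gates of level $i$ have total rate $(1-2/h)^{i-1}\geq1/10$. Each depth at which there are sources receives a fraction $1/h$ of this rate. So the sum of all $\mu_s$ is at least $(h-1)(h-2-\ell)/(10h)\geq h/20$. A source on level $i$ has a rate between $2^{-ib}(2^{-h}/2h^2)^i$ and $2^{-ib}$. Each level thus has at most $2h^2$ scales. The scales that are not heavy contribute at most $2h^3/(100h^2)=h/50$.
\end{proof}

For each scale $s$, let $T_s=2^{s+4}h^2$ and $T'_s=2^\ell T_s$. Choose a round $\theta$ uniformly among the middle $R/2$ rounds. Let $W'_s$ consist of the $T'_s$ rounds that end with $\theta$, and $W_s$ of the next $T_s$ rounds. Let $I_s$ be the number of cells probed both in $W'_s$ and in $W_s$. Our main lemma is:

\begin{lemma}\label{lem:transfer}
For every heavy scale $s$, we have $\EE[I_s]=\Omega(\mu_sT_s/\log h)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower} from Lemma~\ref{lem:transfer}]
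Charge each cell counted in $I_s$ to its first probe in $W_s$. Consider a probe whose cell was last probed $\tau$ rounds earlier. It is charged at scale $s$ for at most $\min(\tau,T_s)$ values of $\theta$, and only if $\tau\leq T_s+T'_s\leq2^{\ell+1}T_s$. As $T_s$ doubles with $s$, the sum of $\min(\tau,T_s)/T_s$ over these scales is at most $\ell+4$. Hence $\sum_s\EE[I_s]/T_s\leq2t(\ell+4)$. By Lemmas~\ref{lem:heavy} and~\ref{lem:transfer}, the left-hand side is $\Omega(h/\log h)$. So $t=\Omega(h/\log^2h)$.
\end{proof}

It remains to prove Lemma~\ref{lem:transfer}. We fix a heavy scale $s$ and drop it from the notation. From now on, sources and targets are those of this scale. Let $N$ be the number of sources and $N'=2^\ell N$ the number of targets. As $N\geq\mu2^s$, we have
\begin{equation}\label{eq:sizes}
\mu T\leq16h^2N,\qquad T=O(h^4N),\qquad T'=O(h^4N').
\end{equation}
The sources in one walker all have the same depth. Descending by one level divides the rate by at least $2^b$. So the subtree of the gate in a target contains no other target.

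\subparagraph*{The hidden information.}
For a target $v$, consider the gate in $v$ at the end of round $\theta$, and the walker of this gate through which its next advance will pass. Let $X_v$ be the origin of the current run of that walker, written as a string of $b$ bits. Let $X=(X_v)_v$.

\begin{claim}\label{clm:entropy}
Given $\theta$ and the execution before $W'$, the entropy of $X$ is $(1-o(1))bN'$.
\end{claim}

\begin{proof}
Every target has $\rho T'\geq8h^2$. By Lemma~\ref{lem:conc}, it is opened at least $4h^2$ times in $W'$ with probability $1-o(1)$. In that case, each walker of its gate is opened at least $2h$ times, so it is restarted during $W'$.

Now also condition on all directions, and on the sequences of origins of all walkers other than those of the gates in targets. This can only decrease the entropy. As these gates are not nested, the conditioning fixes the advances received by each of them and by each of their walkers. So it fixes which walker defines $X_v$, and whether that walker was restarted during $W'$. The strings $X_v$ for which it was are independent and uniform.
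\end{proof}

\subparagraph*{Traversals.}
When a source is opened after round $\theta$, its walker follows the direction of this opening and the next $\ell-1$ directions, and arrives at a target. We call this a \emph{traversal}. It is \emph{complete} once the entry of the target has advanced from $3$ to $0$. We call $W$ \emph{busy} if at least half of the sources have at least $h^2$ traversals that are complete by the end of~$W$.

\begin{claim}\label{clm:spread}
Condition on the execution up to round $\theta$. Then $W$ is busy with probability $1-o(1)$. For any fixed set $Z$ of at most $N'/8$ targets, the probability that $W$ is busy and that all its complete traversals end in $Z$ is at most $2^{N-Nh^2/4}$.
\end{claim}

\begin{proof}
Every source has $\rho T\geq8h^2$. By Lemma~\ref{lem:conc}, it is opened at least $4h^2$ times in $W$ with probability $1-o(1)$. All these traversals but the last are complete, as they belong to distinct runs. Markov's inequality gives the first assertion.

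For the second, the sites whose openings steer traversals have rates in $(2^{-s-\ell},2^{-s}]$. As $b>\ell$, a round opens at most one of them. So distinct traversals use distinct random bits, and each bit is assigned before it is drawn. The ends of the traversals are therefore independent, each being uniform among the targets of its source.

At most $N/4$ sources have more than half of their targets in $Z$. The event thus implies that, for some set of at least $N/4$ of the other sources, the first $h^2$ traversals of each all end in $Z$. This has probability at most $2^{-Nh^2/4}$ for a given set, and there are at most $2^N$ sets.
\end{proof}

\subparagraph*{Reading the hidden information.}
Consider \emph{any} sequence of operations performed after round $\theta$. We say that it \emph{reveals} the target $v$ if the following conditions hold:
\begin{itemize}
\item Its first update in the subtree of the gate in $v$ is the leaf update of five consecutive operations as in~\eqref{eq:cert}, where $\gamma\to\gamma'$ is an advance and both queries return yes.
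\item The path from this gate to the leaf goes through the content of a site $c$ of one of its walkers, and $c$ has depth at least $b$.
\end{itemize}

\begin{claim}\label{clm:reveal}
If a sequence reveals $v$, then $X_v$ is the site of depth $b$ at or above $c$. Further, the operations of $W$ reveal every target that ends a complete traversal, except possibly for the targets whose entry is not $3$ at the end of round $\theta$. There are at most $N$ such targets.
\end{claim}

\begin{proof}
The two queries show that the leaf update is a move of the whole tree and advances its value. By rigidity, it advances the gate in $v$. The subtree of this gate has not changed since round $\theta$, so by (R2) the update follows the path of its next advance. Hence $c$ is in the walker that defines $X_v$, on the path of its current run. This gives the first assertion.

Now suppose that $v$ has entry $3$ at the end of round $\theta$ and ends a complete traversal. Maintenance in the subtree of its gate only follows advances of this gate. So the first update there is the one that advances the gate from $3$ to $0$, and it is performed as in~\eqref{eq:cert}. This advance takes a walker of the gate from $2$ to $3$, at the second site of the pattern $(2,1_d,0)$. That site has depth at least $b$, so $v$ is revealed. Finally, a pattern has at most one site of each depth, so each source has at most one target whose entry is not $3$.
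\end{proof}

We can now show that a small value of $I$ would let us compress $X$.

\begin{proof}[Proof of Lemma~\ref{lem:transfer}]
Let $\sigma=Nh^2/(200\log h)$. By~\eqref{eq:sizes}, it suffices to show that $\EE[I]\geq\sigma/1000$. Assume the contrary. We will encode $X$ with $(0.9+o(1))bN'$ bits on average, for a decoder who knows $\theta$ and the execution before $W'$. This contradicts Claim~\ref{clm:entropy}.

\emph{Step 1: hashing the probed cells.} Let $A$ be the set of cells probed in $W'$. By the choice of $\theta$, we have $\EE|A|\leq2hT'$, and the expected number of probes in $W$ is at most $2hT$. Let $a=200hT'$, so that $a=O(h^5N')$, and $|A|\leq a$ with probability at least $0.99$.

Let $\varphi$ be an independent, uniformly random function from addresses to $\{1,\dots,h^4a\}$, which the decoder also knows. Let $S$ be the set of cells of $A$ that have the same hash value as some cell probed in $W$. Then
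\[
\EE\big[\,|S|\cdot\mathbf{1}_{|A|\leq a}\big]\;\leq\;\EE[I]+a\cdot\frac{2hT}{h^4a}\;=\;\EE[I]+O(hN)\;\leq\;\sigma/500.
\]
The \emph{past} consists of $\theta$, $\varphi$, and the execution up to round $\theta$. Call it \emph{good} if $|A|\leq a$ and the expectation of $|S|$ given the past is at most $\sigma/10$. By Markov's inequality, the past is good with probability at least $0.9$. If it is not good, we send a flag and then $X$ in plain. From now on, we fix a good past.

\emph{Step 2: sampling.} With probability at least $1/2$ over the future, $W$ is busy and $|S|\leq\sigma$. Let $K=\lfloor N'/h^2\rfloor$. As $2^\ell\geq h^5$, we have $\sigma\leq K/2$. We also have $2a/K=O(h^7)$. So a uniformly random subset of $A$ of size $\min(K,|A|)$ contains any given set of at most $\sigma$ cells of $A$ with probability at least $(K/2a)^\sigma\geq h^{-8\sigma}$. By averaging, there is a set $D\subseteq A$ of size at most $K$ such that
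\begin{equation}\label{eq:sample}
\Pr[\,W\text{ is busy and }S\subseteq D\,]\;\geq\;\tfrac12h^{-8\sigma}\;=\;2^{-1-Nh^2/25}.
\end{equation}

We send the multiset $\varphi(A)$, which takes $\log\binom{h^4a+a}{a}=O(h^5N'\log h)$ bits. We also send the addresses of the cells of $D$ and their contents at the end of round $\theta$, which takes $O(K\log n)=O(h^5N')$ bits. As $b=h^6$, this is $o(bN')$ bits in total.

\emph{Step 3: decoding.} Call a cell \emph{known} if all cells of $A$ with the same hash value are in $D$. The decoder can test this by comparing the multisets $\varphi(A)$ and $\varphi(D)$. A known cell is either in $D$ or was not probed in $W'$. In both cases, the decoder has its content at the end of round $\theta$.

The decoder tries every sequence of operations up to the maximal possible length of $W$. It simulates the data structure on the sequence from the end of round $\theta$, and gives up on the sequence when a cell that is not known is probed. The simulations that finish are exact. Let $Y$ be the set of targets revealed by these simulations. By Claim~\ref{clm:reveal}, the decoder obtains the correct $X_v$ for all $v\in Y$. We complete the encoding by sending the other $X_v$ in plain.

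\emph{Step 4: many targets are decoded.} Let $Z$ consist of $Y$ and of the targets whose entry is not $3$ at the end of round $\theta$. This set only depends on the past. Whenever $S\subseteq D$, all cells probed in $W$ are known, so the decoder has simulated the operations of $W$ to the end. By Claim~\ref{clm:reveal}, all complete traversals then end in $Z$.

The bound of~\eqref{eq:sample} exceeds $2^{N-Nh^2/4}$, so Claim~\ref{clm:spread} implies $|Z|>N'/8$. Thus $|Y|\geq N'/8-N\geq N'/9$. For a good past, the encoding therefore has at most $(8/9+o(1))bN'$ bits. Its expected length is at most $(0.9+o(1))bN'$, which is the desired contradiction.
\end{proof}

This proves Theorem~\ref{thm:lower}. Together with Theorem~\ref{thm:upper}, it establishes Theorem~\ref{thm:main}.

\section{Extensions, Problem Variants, and Future Work}\label{sec:ext}

We close with the consequences of our result for algebraic classifications, some variants to which it extends, and the questions that it leaves open.

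\subparagraph*{Equations and forbidden patterns.}
Suppose that the tree languages maintainable in $O(\log\log n)$ were defined by a recursively enumerable list of conditions, each of which can be checked on an automaton. The conditions could be equations on the syntactic forest algebra, or the absence of certain gadgets. We could then enumerate the automata that fail some condition, contradicting Corollary~\ref{cor:main}. Thus, any effective catalog of hard gadgets, such as those for prefix sums and marked ancestors, misses some hard language. In fact, the gap in Theorem~\ref{thm:main} shows that it misses a language that requires $\Omega(\log^{1/8}n)$.

\subparagraph*{Other settings.}
The first-child next-sibling encoding preserves regularity, size, and relabelings, so Theorem~\ref{thm:main} also holds for binary trees. The lower bound uses one fixed distribution on operations. By fixing the random bits, it extends to randomized data structures that never err, with expected amortized complexity.

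\subparagraph*{Intermediate complexities.}
We have not optimized the exponent in Theorem~\ref{thm:lower}, and we do not know the exact complexity of $L_M$ for immortal $M$. The best upper bound that we have is the general $O(\log n/\log\log n)$ of~\cite{ABJP}. It is open whether some regular tree language has complexity $(\log n)^{c+o(1)}$ with $0<c<1$, which does not happen for words. It is also open whether one can decide if a tree language has the maximal complexity $\Theta(\log n/\log\log n)$.

\subparagraph*{Constant time and neutral letters.}
Our result says nothing about the decidability of the $O(1)$ regime, or about the conjecture of~\cite{AJP} on which its known characterizations rely. Our algorithm also uses the fact that the decomposition into units is fixed by the shape of the tree. A neutral letter would let updates alter this decomposition. We leave open whether the $O(\log\log n)$ regime is decidable for tree languages with a neutral letter, or for subclasses such as the first-order definable languages.

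\end{document}
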